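# Forcing singularities in a Cosserat solid with one harmonic polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hüsken proved that smooth boundary data of degree zero can force every restricted minimizer of the Cosserat energy to have arbitrarily many singular points. We give a short, self-contained proof that uses neither dipole insertion nor regularity theory. The boundary deformation is a large multiple of an explicit harmonic polynomial. The proof also places the singularities near prescribed interior points on a diameter.

## 1. Introduction

Let $B\subset\mathbb R^3$ be the open unit ball, with points $X=(x,y,z)$. For matrices we use the Frobenius product $S:T$ and norm $|S|$. We write $\|\cdot\|$ for the norm of $L^2(B)$.

Let $\mathcal S\subset SO(3)$ be the set of rotations by $180^\circ$. It has the smooth double covering
$$F:S^2\to\mathcal S,\qquad F(e)=2\,e\otimes e-I .$$
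The Cosserat energy of $(\varphi,R)\in H^1(B,\mathbb R^3\times\mathcal S)$ is
$$\mathcal J(\varphi,R)=\int_B |R^TD\varphi-I|^2+|DR|^2=\|D\varphi-R\|^2+\|DR\|^2 .$$
A *restricted minimizer* minimizes $\mathcal J$ among maps in this space with a given trace.

A point is a *singularity* of $R$ if $R$ has no Hölder continuous representative in any neighbourhood of it. We call it a *discontinuity* if there is not even a continuous one. A continuous map $R_0:\partial B\to\mathcal S$ can be written as $F\circ n_0$ with $n_0:\partial B\to S^2$ continuous, and $\deg R_0$ is defined as $\deg n_0 \bmod 2$.

### The known result

**Theorem A** (Hüsken [9, Theorem 1]). *For every $N\in\mathbb N$ there are data $(\varphi_0,R_0)\in C^\infty(\partial B,\mathbb R^3\times\mathcal S)$ with $\deg R_0=0$ such that, for every restricted minimizer $(\varphi,R)$ with this trace, $R$ has at least $N$ singularities.*

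The only proof I know of is that of [9], which adapts the construction of Hardt and Lin [8] for harmonic maps. It has three ingredients.

1. A dipole insertion theorem, which occupies most of [9]. It rests on the bubble insertion of Brezis and Coron [4] and on Bethuel's cuboid construction [2] and approximation theorems [3].
2. Discreteness of the singular set up to the boundary, adapted from Gastel [6] and Schoen–Uhlenbeck [10].
3. A slicing and homotopy argument, which finds a singularity in each of $N$ slabs.

### What is new

We use none of these ingredients and prove a more precise statement.

**Theorem B.** *Let $a_i=(0,0,z_i)$, $1\le i\le N$, be distinct points of $B$. There are a harmonic polynomial map $h:\mathbb R^3\to\mathbb R^3$ and a smooth map $n_0:\partial B\to S^2$ of Brouwer degree $0$ with the following property.*

*For every $r>0$ there is $t_0$ such that, for all $t\ge t_0$ and every restricted minimizer $(\varphi,R)$ with trace $(th|_{\partial B},F\circ n_0)$, the map $R$ has a discontinuity in each of the sets $B\cap B_r(a_i)$.*

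Theorem A follows by choosing $r$ so that the balls $B_r(a_i)$ are disjoint. The singularities obtained lie in the open ball.

The idea is to let the deformation create the singularities. If $\varphi$ has trace $th$ with $h$ harmonic and $t$ large, the coupling term in $\mathcal J$ forces the axis of $R$ to follow the top eigenvector of the symmetric part of $Dh$. We write down an $h$ for which this eigenvector has degree $\pm1$ around each $a_i$ (§2). Two energy comparisons give strong $H^1$ convergence as $t\to\infty$ (§3). Continuous maps cannot converge strongly to such a limit (§4).

The last step is classical. The obstruction is due to Schoen and Uhlenbeck [10], we detect it with the distributional Jacobian as in [2, 5], and we handle lifts as in [1]. Forcing singularities by adding a large penalty $\lambda\int|u-f|^2$ to the Dirichlet energy appears in Hadiji and Zhou [7]. The new point is that smooth boundary data alone produce such a penalty in $\mathcal J$. These references are given for credit only: the proof below uses just textbook facts about Sobolev spaces, coverings and the Brouwer degree.

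## 2. The boundary data

Adding a point if necessary, we assume that $N$ is even. Put $A=\{a_1,\dots,a_N\}$ and
$$p(\zeta)=c\prod_{i=1}^N(\zeta-z_i),$$
where $c>0$ is so small that $|p'|\le\varepsilon:=1/32$ on the closed unit disc of $\mathbb C$. Let $P,Q$ be real polynomials with $P'=p$ and $Q'=p^2$. With $\zeta=z+\mathrm ix$, define
$$v=\bigl(y,\;x,\;p(z)\bigr),\qquad
h=\Bigl(\frac{3xy^2-x^3}{6},\ \ \frac{3x^2y-y^3}{6},\ \ 2y\operatorname{Im}P(\zeta)+\operatorname{Re}Q(\zeta)\Bigr).$$

The map $h$ is harmonic; for the third component, note that it is affine in $y$ and harmonic in $(x,z)$. The field $v$ vanishes exactly on $A$. Its zeros are nondegenerate, since $\det Dv(a_i)=-p'(z_i)\neq0$.

**Lemma 1.** *There is a map $n\in H^1(B,S^2)$, smooth on $\overline B\setminus A$, with the following properties.*

*(a) It has degree $\pm1$ on small spheres about each $a_i$, and degree $0$ on $\partial B$.*

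*(b) At each point of $\overline B\setminus A$, the rotation $R_*=F(n)$ satisfies*
$$Dh:(R_*-R)\ \ge\ \tfrac1{16}|v|^2\,|R-R_*|^2\qquad\text{for all }R\in\mathcal S.$$

*Proof.* **The symmetric gradient.** Let $M=\frac12(Dh+Dh^T)$. Put $\alpha=p(\zeta)-p(z)$ and $\beta=p(\zeta)^2-p(z)^2$. Differentiating $h$ gives
$$M=v\otimes v-\tfrac12(x^2+y^2)\operatorname{diag}(1,1,0)+E,$$
where $E$ is symmetric, $E_{11}=E_{12}=E_{22}=0$, and
$$
\begin{aligned}
E_{13}&=y\operatorname{Re}\alpha-\tfrac12\operatorname{Im}\beta,\\
E_{23}&=\operatorname{Im}P(\zeta)-xp(z)=\int_0^x\operatorname{Re}\bigl(p(z+\mathrm is)-p(z)\bigr)\,ds,\\
E_{33}&=2y\operatorname{Im}\alpha+\operatorname{Re}\beta .
\end{aligned}
$$
On $\overline B$ we have $|\alpha|\le\varepsilon|x|$. Hence
$$|y\alpha|\le\tfrac\varepsilon2|v|^2,\qquad |\beta|\le\varepsilon|x|\bigl(2|p(z)|+\varepsilon|x|\bigr)\le2\varepsilon|v|^2 .$$
So $|E_{13}|$, $|E_{23}|$ and $|E_{33}|$ are at most $\frac32\varepsilon|v|^2$, $\frac12\varepsilon|v|^2$ and $3\varepsilon|v|^2$, respectively. Thus $|E|\le\sqrt{14}\,\varepsilon|v|^2\le\frac18|v|^2$, and every unit vector $e$ satisfies
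$$(v\cdot e)^2-\tfrac58|v|^2\ \le\ e\cdot Me\ \le\ (v\cdot e)^2+\tfrac18|v|^2. \tag{1}$$

**The top eigenvector.** Let $\lambda_1\ge\lambda_2\ge\lambda_3$ be the eigenvalues of $M$ at a point of $\overline B\setminus A$. Taking $e=v/|v|$ in (1) gives $\lambda_1\ge\frac38|v|^2$. For unit vectors $e\perp v$, (1) gives $e\cdot Me\le\frac18|v|^2$. So no eigenvector for $\lambda_1$ is orthogonal to $v$, and the min–max principle gives $\lambda_2\le\frac18|v|^2$. Therefore
$$\lambda_1-\lambda_2\ge\tfrac14|v|^2. \tag{2}$$
Let $n$ be the unique unit eigenvector for $\lambda_1$ with $n\cdot v>0$. It is smooth on $\overline B\setminus A$ because $\lambda_1$ is simple.

Differentiate $Mn=\lambda_1n$ and take the scalar product with $\partial_kn$, which is orthogonal to $n$. This gives
$$(\lambda_1-\lambda_2)|\partial_kn|^2\le\partial_kn\cdot(\lambda_1I-M)\partial_kn=\partial_kn\cdot(\partial_kM)n ,$$
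so $|Dn|\le4|DM|/|v|^2$ by (2). Near $a_i$, the quantity $|v|$ is comparable to $|X-a_i|$. By (1), the polynomial $M$ therefore vanishes to second order at $a_i$, and $|DM|=O(|X-a_i|)$. Hence $|Dn|=O(|X-a_i|^{-1})$, which is square integrable. Since $n$ is bounded and smooth off a finite set, $n\in H^1(B,S^2)$.

**Proof of (a).** As $n\cdot v>0$, normalized linear interpolation is a homotopy from $n$ to $v/|v|$ on $\overline B\setminus A$. The latter map has degree $\pm1$ around each nondegenerate zero $a_i$. On $\partial B$ it omits the value $(0,0,-1)$: there $v$ is vertical only at the two poles, and $p(\pm1)>0$ because $N$ is even. So the degree on $\partial B$ is $0$.

**Proof of (b).** Write $R=F(e)$. Then $|R-R_*|^2=8\bigl(1-(e\cdot n)^2\bigr)$, while
$$Dh:(R_*-R)=2(\lambda_1-e\cdot Me)\ge2(\lambda_1-\lambda_2)\bigl(1-(e\cdot n)^2\bigr).$$
Now apply (2). ∎

We take $n_0=n|_{\partial B}$ and set
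$$g_t=(th|_{\partial B},\,F\circ n_0),\qquad t>0.$$
These data are smooth, and they are the trace of $(th,R_*)\in H^1(B,\mathbb R^3\times\mathcal S)$. The admissible class is thus nonempty. It is weakly closed, and $\mathcal J$ is coercive and weakly lower semicontinuous on it, so restricted minimizers exist.

## 3. Minimizers converge strongly

**Lemma 2.** *Let $t_j\to\infty$, and let $(\varphi_j,R_j)$ be any restricted minimizer with trace $g_{t_j}$. Then $R_j\to R_*$ strongly in $H^1(B)$.*

*Proof.* Let $(\varphi,R)$ be a restricted minimizer with trace $g_t$. Write $\varphi=th+\psi$ with $\psi\in H^1_0(B,\mathbb R^3)$.

First compare with $(th,R)$. Since $h$ is harmonic, $\int_B Dh:D\psi=0$, and so
$$0\ge\mathcal J(\varphi,R)-\mathcal J(th,R)=\|D\psi\|^2-2\int_B D\psi:R .$$
As $|R|^2=3$, this gives $\|D\psi\|\le2\|R\|=4\sqrt\pi$.

Next compare with $(\varphi,R_*)$. Since $|R|=|R_*|$,
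$$0\ge\mathcal J(\varphi,R)-\mathcal J(\varphi,R_*)=\|DR\|^2-\|DR_*\|^2+2\int_B(t\,Dh+D\psi):(R_*-R).$$
Lemma 1(b) and the bound on $\|D\psi\|$ now yield
$$\|DR\|^2+\frac t8\int_B|v|^2|R-R_*|^2\ \le\ \|DR_*\|^2+8\sqrt\pi\,\|R-R_*\| . \tag{3}$$

Apply (3) to $R_j$. The right side is bounded, so $\int_B|v|^2|R_j-R_*|^2\to0$. Since $v\ne0$ almost everywhere, $R_j\to R_*$ in measure. These maps are uniformly bounded, so they also converge in $L^2$.

Using (3) again, we get $\limsup_j\|DR_j\|\le\|DR_*\|$. Hence $DR_j\rightharpoonup DR_*$ weakly in $L^2$, and the same bound on the norms makes the convergence strong. ∎

## 4. Proof of Theorem B

It suffices to consider $r$ so small that the closed balls $\overline{B_r(a_i)}$ are disjoint and lie in $B$. Suppose the conclusion fails for such an $r$. Then there are $t_j\to\infty$, restricted minimizers $(\varphi_j,R_j)$ with trace $g_{t_j}$, and a fixed ball $U=B_r(a_i)$ in which no $R_j$ has a discontinuity. Local continuous representatives agree on overlaps, so we may take each $R_j$ continuous on $U$.

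**Lifting.** As $U$ is simply connected, $R_j=F(n_j)$ with $n_j:U\to S^2$ continuous. Since $F$ is a local diffeomorphism, $n_j\in H^1_{\rm loc}(U)$. Differentiating $R_j=2n_j\otimes n_j-I$ gives
$$\partial_kn_j=\tfrac12(\partial_kR_j)\,n_j. \tag{4}$$
So $(n_j)$ is bounded in $H^1(U)$, and a subsequence converges in $L^2$ and almost everywhere to a map $m$ with $F(m)=R_*$. By (4), Lemma 2 and dominated convergence, $n_j\to m$ strongly in $H^1(U)$.

The function $m\cdot n\in H^1(U)$ takes only the values $\pm1$, so it is constant. Replacing every $n_j$ by $-n_j$ if necessary, we obtain
$$n_j\to n\quad\text{strongly in }H^1(U,S^2).$$

**The degree obstruction.** Choose a smooth function $\eta$ on $[0,r]$ that equals $1$ near $0$ and $0$ near $r$. Put $\chi(X)=\eta(|X-a_i|)$. Let $\omega$ be the area form of $S^2$, and for $u\in H^1(U,S^2)$ define
$$T(u)=\int_U d\chi\wedge u^*\omega,\qquad u^*\omega=\sum_{k<l}u\cdot(\partial_ku\times\partial_lu)\,dX_k\wedge dX_l .$$
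The functional $T$ is continuous under strong $H^1$ convergence. Indeed, the cross products converge in $L^1$, while the factor $u$ is bounded and converges in measure.

If $u$ is smooth, then $u^*\omega$ is closed, so $T(u)=0$ by Stokes' theorem. If $u\in H^1(U,S^2)$ is only continuous, its mollifications $u_\delta$ converge to $u$ uniformly and in $H^1$ on a neighbourhood of $\operatorname{supp}\chi$. The smooth sphere-valued maps $u_\delta/|u_\delta|$ then converge to $u$ in $H^1$ there, and again $T(u)=0$. Consequently
$$T(n)=\lim_jT(n_j)=0 .$$

On the other hand, $n$ has the same degree $d=\pm1$ on all spheres $\partial B_s(a_i)$ with $0<s<r$, by Lemma 1(a) and homotopy invariance. Therefore
$$T(n)=\int_0^r\eta'(s)\Bigl(\int_{\partial B_s(a_i)}n^*\omega\Bigr)ds=-4\pi d\neq0 .$$
This contradiction proves Theorem B, and with it Theorem A. ∎

## 5. Remarks

1. **The boundary deformation can be an embedding.** Since $\operatorname{tr}R=-1$ on $\mathcal S$, replacing $\varphi$ by $\varphi+sX$ changes $\mathcal J$ by $\int_B\bigl(2s\operatorname{div}\varphi+2s+3s^2\bigr)$. This quantity depends only on $s$ and the trace of $\varphi$. So Theorem B also holds with $th+sX$ in place of $th$. For $s>t\max_{\overline B}|Dh|$, this map is an orientation-preserving embedding of $\overline B$.

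2. **Scope.** The data built in [9] admit extensions of small energy, whereas ours are large; Theorem A places no condition on their size. We bypass the auxiliary dipole theorem [9, Theorem 2] and do not reprove it. Like Theorem A, Theorem B concerns restricted minimizers, and we make no claim about their criticality under $SO(3)$-valued variations.

## References

[1] J. M. Ball, A. Zarnescu, *Orientability and energy minimization in liquid crystal models*, Arch. Ration. Mech. Anal. 202 (2011), 493–535.

[2] F. Bethuel, *A characterization of maps in $H^1(B^3,S^2)$ which can be approximated by smooth maps*, Ann. Inst. H. Poincaré Anal. Non Linéaire 7 (1990), 269–286.

[3] F. Bethuel, *The approximation problem for Sobolev maps between two manifolds*, Acta Math. 167 (1991), 153–206.

[4] H. Brezis, J.-M. Coron, *Large solutions for harmonic maps in two dimensions*, Comm. Math. Phys. 92 (1983), 203–215.

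[5] H. Brezis, J.-M. Coron, E. H. Lieb, *Harmonic maps with defects*, Comm. Math. Phys. 107 (1986), 649–705.

[6] A. Gastel, *Regularity issues for Cosserat continua and $p$-harmonic maps*, SIAM J. Math. Anal. 51 (2019), 4287–4310; arXiv:1704.08856.

[7] R. Hadiji, F. Zhou, *Regularity of $\int_\Omega|\nabla u|^2+\lambda\int_\Omega|u-f|^2$ and some gap phenomenon*, Potential Anal. 1 (1992), 385–400.

[8] R. Hardt, F.-H. Lin, *A remark on $H^1$ mappings*, Manuscripta Math. 56 (1986), 1–10.

[9] V. Hüsken, *On prescribing the number of singular points in a Cosserat-elastic solid*, Adv. Calc. Var. 18 (2025), 367–380; arXiv:2211.11517. Theorem numbers and the description of the proof refer to the arXiv version.

[10] R. Schoen, K. Uhlenbeck, *Boundary regularity and the Dirichlet problem for harmonic maps*, J. Differential Geom. 18 (1983), 253–268.
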